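\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the local moment estimates for the SHF]
{A Short Proof of the Sharp Local Moment Estimates for the Critical 2d Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

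\begin{abstract}
Liu and Xie proved that, for each real $p$, the $p$-th moment of the Critical 2d
Stochastic Heat Flow (SHF) averaged over a small ball is comparable to its second moment
raised to the power $p(p-1)/2$. We give a short proof of their theorem. For negative
moments, we average out the noise on a time gap and compare two heat kernels pointwise.
This gives a one-step recursion, which replaces the decoupling expansion of Gu and Tsai
and all of its remainder estimates. For integer moments, we cut each collision diagram at
the records of its free times, after which the series sums to an exponential. The moment
comparison inequality that links these two bounds is also proved in full.
\end{abstract}

\keywords{Critical stochastic heat flow, local moments, negative moments, collision
diagrams, Gaussian convexity}
\subjclass[2020]{Primary 60H15; Secondary 60E15, 60K37, 82D60}

\maketitle
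\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

The Critical 2d Stochastic Heat Flow is the family of random measures
$\sZ^\vartheta_{s,t}(\dd x,\dd y)$ that Caravenna, Sun and Zygouras \cite{CSZ23} obtained
as the scaling limit of two-dimensional directed polymers in the critical window. Its
marginals are singular \cite{CSZ25}, and the moments of its average over a ball of radius
$\eps$ measure how strong this singularity is.

Liu and Zygouras \cite{LZ} showed that the $p$-th moment of this average is
$(\log\frac1\eps)^{p(p-1)/2+o(1)}$ for integers $p\ge2$. Gu and Tsai \cite{GT} proved a
central limit theorem for its logarithm, and moments of order $p\in(0,1)$ were studied in
\cite{BTZ,Hua}. Liu and Xie \cite{LX} then found the order of every real moment up to
constants. Their work is an input to the construction of the critical 2d KPZ process
\cite{KPZ}, and their upper bound on negative moments is used in \cite{CNZ}.

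The proof in \cite{LX} is the only one we know of the full two-sided estimate. Its longest
part, the lower bound for negative moments, rests on the multiscale expansion of \cite{GT}
and on two moment estimates imported from that paper. We show here that basic properties
of the SHF and elementary inequalities are enough.

\subsection{Main results}

Fix $\vartheta\in\R$ and drop it from the notation. The SHF is normalized as in
\cite{CM,Tsa,LX}. For $f,f'\ge0$ put
\[
\sZ_{s,t}(f,f'):=\int f(x)f'(y)\,\sZ_{s,t}(\dd x,\dd y),\qquad
\sZ_t(f):=\sZ_{0,t}(f,\one),\qquad
\cU_\eps:=\frac{\one_{B(0,\eps)}}{\pi\eps^2}.
\]
Our goal is the following theorem, which is \cite[Theorem 1.8]{LX}.

\begin{theorem}[Local moments]\label{thm:main}
Let $t>0$ and $p\in\R$. There are $C_L,C_U,\eps_0\in(0,\infty)$, depending only on
$\vartheta,t,p$, such that for $0<\eps<\eps_0$,
\[
C_L\,\big(\E[\sZ_t(\cU_\eps)^2]\big)^{p(p-1)/2}
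\le \E[\sZ_t(\cU_\eps)^p]
\le C_U\,\big(\E[\sZ_t(\cU_\eps)^2]\big)^{p(p-1)/2}.
\]
The lower bound holds with $C_L=1$ if $p\in[0,1]\cup[2,\infty)$, and the upper bound holds
with $C_U=1$ if $p\in(-\infty,0]\cup[1,2]$. Moreover,
$\E[\sZ_t(\cU_\eps)^2]\asymp\log\frac1\eps$.
\end{theorem}

For a positive random variable $M$ with mean one, define
\begin{equation}\label{eq:psi}
\psi_M(p):=\frac{\log\E[M^p]}{p(p-1)},\qquad p\in\R\setminus\{0,1\}.
\end{equation}
On the way we reprove the comparison inequality \cite[Theorem 1.6]{LX}.

\begin{theorem}[Moment comparison]\label{thm:comparison}
Let $t>0$, let $f$ be a bounded probability density on $\R^2$ with compact support, and
let $M:=\sZ_t(f)$. Then $M>0$ a.s., all real moments of $M$ are finite, and $\psi_M$ is
nondecreasing.
\end{theorem}

\subsection{Main ideas of the proofs}

We keep the outer structure of \cite{LX}. By Theorem~\ref{thm:comparison}, it suffices to
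bound integer moments from above and negative moments from below. What is new is the way
these two bounds are obtained.

\subsubsection{Moment comparison}
The key fact is the Gaussian convexity theorem of Chen \cite{Che}, which has its origin in
\cite{AC}. The idea of applying it to polymers is due to \cite{LX}. We include Chen's
stochastic control proof, which is short for the functions needed here. We pass to the SHF
by uniform integrability, using a moment bound from \cite{CSZ23}, so Ehrhard's inequality
is not needed.

\subsubsection{Integer moments}
As in \cite{CZ,LZ}, we bound a collision diagram by a chain of kernels in its free times,
that is, the waiting times between collisions. In \cite{LX} the resulting series is
controlled by a piecewise supersolution with several tuned constants. We sum it directly.
Between two records of the free times the series is geometric. The records themselves are
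increasing, so summing over them gives an exponential. The resulting bound holds at all
scales, and its prefactor tends to one for short times. Thanks to this, it also supplies
the only higher moment estimate needed in the next step.

\subsubsection{Negative moments}
Approximation by a product of independent time blocks was developed in
\cite{CSZ17,CD,GT}, and switching off the noise between blocks appears in \cite{CSZ25}.
In \cite{LX} the error of the approximation is expanded over families of intervals and
estimated on a good event, using bounds from \cite{GT} on the terms of the expansion and on
fourth moments of blocks.

For $p<0$ there is no need to estimate this error, because $x\mapsto x^p$ is both convex
and decreasing. By convexity, we may replace the SHF on a time gap by the heat kernel. By
monotonicity, we may then replace the heat kernel by any larger kernel, and we choose one
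of rank one. The part before the gap and the part after it now factorize exactly. We do
this at the scales $e^{-k^2}$, which are sparse enough for the losses to be summable. A
single block is handled by Taylor expansion, as in \cite{LX}. The cubic Taylor polynomial
of $x^p$ is a global minorant, so no good event is required.

\subsection{Structure of the paper}

Section~\ref{sec:convexity} proves the Gaussian convexity lemma.
Section~\ref{sec:prelim} lists the four facts about the SHF that we take from the
literature. Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:comparison}, and
Theorem~\ref{thm:main} in Section~\ref{sec:local}. No estimate from \cite{LX}, \cite{LZ}
or \cite{GT} is assumed.

\medskip
\noindent\textbf{Notation.}
We use $g_t(x):=(2\pi t)^{-1}e^{-|x|^2/(2t)}$ for $x\in\R^2$, $\log_+:=\max(\log,0)$, and
$0^p:=\infty$ for $p<0$. The constant $C$ may change from line to line.

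\section{Gaussian convexity}\label{sec:convexity}

\begin{lemma}[Chen \cite{Che}]\label{lem:chen}
Let $F:\R^d\to\R$ be smooth and convex, with bounded first and second derivatives, and let
$B$ be a standard Brownian motion in $\R^d$. Then
\[
\Lambda(p):=\frac1p\log\E[e^{pF(B_1)}],\qquad \Lambda(0):=\E[F(B_1)],
\]
is a convex function on $\R$. In particular, if $M=e^{F(B_1)}$ has mean one, then
$\psi_M(p)=\frac{\Lambda(p)-\Lambda(1)}{p-1}$ is nondecreasing.
\end{lemma}

\begin{proof}
For $p\ne0$, the function $V(s,x):=p^{-1}\log\E[e^{pF(x+B_{1-s})}]$ solves
$\partial_sV+\frac12\Delta V+\frac p2|\nabla V|^2=0$, and $\nabla V$ is bounded and
Lipschitz in $x$. Let $u$ be a bounded progressively measurable process and put
$X_s:=B_s+p\int_0^su$. It\^o's formula gives
\[
\E\Big[F(X_1)-\frac p2\int_0^1|u_s|^2\dd s\Big]
=\Lambda(p)-\frac p2\,\E\int_0^1|u_s-\nabla V(s,X_s)|^2\dd s .
\]
The last term vanishes for the feedback control $u_s=\nabla V(s,X_s)$. Writing $v=pu$ when
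$p<0$, we obtain the Bou\'e--Dupuis formulas \cite{BD}
\begin{align*}
\Lambda(p)&=\sup_u\,\E\Big[F\Big(B_1+p\int_0^1u\Big)-\frac p2\int_0^1|u|^2\Big],
&&p>0,\\
\Lambda(p)&=\inf_v\,\E\Big[F\Big(B_1+\int_0^1v\Big)+\frac1{2|p|}\int_0^1|v|^2\Big],
&&p<0.
\end{align*}
The first is a supremum of convex functions of $p$. The second is the infimum over $v$ of
a jointly convex function of $(p,v)$. So $\Lambda$ is convex on each half-line. Since
$\log\E[e^{pF(B_1)}]$ is real analytic and vanishes at $0$, the function $\Lambda$ is
smooth on $\R$. Hence $\Lambda''\ge0$ everywhere.
\end{proof}

\begin{remark}
The general comparison inequality \cite[Theorem 1.1]{LX}, which we do not need, follows by
approximation as in \cite[Section 2]{LX}. Any convex $F:\R^d\to\R$ is an increasing limit
of maxima of finitely many affine functions $l_j$. Such a maximum is the uniform limit of
the functions $n^{-1}\log\sum_je^{nl_j}$, to which the lemma applies. The value
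$\Lambda(p)$ passes to both limits, by monotone convergence for $p\ge0$ and dominated
convergence for $p<0$. Finally, if $X$ is of Ehrhard type in the sense of \cite{LX}, and
$\Phi$ is the normal distribution function, then the generalized inverse $F$ of the concave
function $r\mapsto\Phi^{-1}(\Prob(X<r))$ is convex, and $F(B_1)$ has the law of $X$.
\end{remark}

\section{Preliminaries on the Critical 2d SHF}\label{sec:prelim}

We use the following four standard facts. Identities between measures are applied to
arbitrary nonnegative test functions, as monotone convergence allows.

\medskip
\noindent\textbf{(F1) Mean and independence} (\cite{CSZ23}; see
\cite[Proposition 2.2]{CM}). We have
$\E[\sZ_{s,t}(\dd x,\dd y)]=g_{t-s}(y-x)\,\dd x\,\dd y$. The law of $\sZ_{s,t}$ depends
only on $t-s$, and measures indexed by disjoint time intervals are independent.

\medskip
\noindent\textbf{(F2) Averaging over a time gap} (\cite[Section 2.2]{CM}; the limits
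considered there are identified with the SHF in \cite{Tsa}). For $0<a<b<t$ and $f\ge0$,
\[
\E\big[\sZ_t(f)\,\big|\,\sZ_{0,a},\sZ_{b,t}\big]
=\int f(x)\,\sZ_{0,a}(\dd x,\dd y)\,g_{b-a}(z-y)\,\sZ_{b,t}(\dd z,\dd z').
\]

\medskip
\noindent\textbf{(F3) Polymer approximation} (\cite[Theorems 1.1 and 6.1]{CSZ23}). Let $f$
be a bounded probability density with compact support. Let $M_N$ be the diffusively
rescaled partition function of the critical polymer in Gaussian environment, with initial
density $f$, time horizon $t$ and free endpoint. Then $\E[M_N]=1$, $M_N\to\sZ_t(f)$ in
law, and $\sup_N\E[M_N^h]<\infty$ for every integer $h\ge1$.

The convergence is stated in \cite{CSZ23} for continuous test functions with compact
support, and extends to the pair $(f,\one)$ by approximation in the first moment. The
moment bound is used only for a fixed $f$, so its dependence on $f$ plays no role.

\medskip
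\noindent\textbf{(F4) Moment formula} (\cite{GQT}; see \cite[Sections 1.4 and 2.1]{Tsa}).
Let
\begin{equation}\label{eq:G}
G(v):=\int_0^\infty\frac{e^{\vartheta s}v^{s-1}}{\Gamma(s)}\,\dd s,\qquad v>0 .
\end{equation}
Fix an integer $h\ge2$. For a pair $\alpha\subset\{1,\dots,h\}$, let $\Delta_\alpha$ be
the set of $x\in(\R^2)^h$ whose two coordinates in $\alpha$ have a common value $x^c$.
Equip it with Lebesgue measure in the variables $(x^c,(x^i)_{i\notin\alpha})$. Put
\[
P_u(x,y):=\prod_{i=1}^hg_u(y^i-x^i),\qquad
J^\alpha_v(x,y):=g_{v/2}(y^c-x^c)\prod_{i\notin\alpha}g_v(y^i-x^i).
\]
Then, for a probability density $f$,
\begin{equation}\label{eq:moment}
\E[\sZ_t(f)^h]=1+\sum_{m\ge1}\ \sum_{\alpha_1,\dots,\alpha_m}\
\int_{\substack{u,v\in(0,\infty)^m\\ \sum_k(u_k+v_k)<t}}
\rho_{\vec\alpha}(u,v)\prod_{k=1}^m\big(4\pi G(v_k)\big)\,\dd u\,\dd v .
\end{equation}
The inner sum is over sequences of pairs with $\alpha_k\ne\alpha_{k+1}$, and
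\begin{equation}\label{eq:rho}
\rho_{\vec\alpha}(u,v):=\int f^{\otimes h}(y_0)\prod_{k=1}^m
P_{u_k}(y_{k-1},x_k)\,J^{\alpha_k}_{v_k}(x_k,y_k),
\end{equation}
integrated over $y_0\in(\R^2)^h$ and $x_k,y_k\in\Delta_{\alpha_k}$. We call the $u_k$
\emph{free times} and the $v_k$ \emph{collision times}.

\medskip
By Fubini's theorem, \eqref{eq:G} gives, for $a>0$ and $\lambda>e^\vartheta$,
\begin{equation}\label{eq:Gint}
\int_0^aG(v)\,\dd v=\int_0^\infty\frac{(e^\vartheta a)^s}{\Gamma(1+s)}\,\dd s,\qquad
\int_0^\infty e^{-\lambda v}G(v)\,\dd v=\frac1{\log\lambda-\vartheta}.
\end{equation}
Since $\log\Gamma$ is convex, $\Gamma(1)=\Gamma(2)=1$ and $\Gamma'(1)>-1$, we also have
\begin{equation}\label{eq:Gamma}
\Gamma(1+s)\ge e^{-s}\quad(s\ge0),\qquad\qquad \Gamma(1+s)\le1\quad(0\le s\le1).
\end{equation}

\section{Moment comparison for the SHF}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
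The partition function in (F3) is a finite sum over paths, $M_N=\sum_je^{l_j(\omega)}$,
where $\omega$ is a standard Gaussian vector and the $l_j$ are affine. The gradient and the
Hessian of $\log\sum_je^{l_j}$ are the mean and the covariance of the vectors $\nabla l_j$
under weights proportional to $e^{l_j}$. So Lemma~\ref{lem:chen} applies, and $\psi_{M_N}$
is nondecreasing.

In particular, $\E[M_N^p]\le(\E[M_N^2])^{p(p-1)/2}$ for $p<0$. Together with (F3), this
gives $\sup_N\E[M_N^p]<\infty$ for every real $p$. Hence $M>0$ a.s., and by uniform
integrability $\E[M_N^p]\to\E[M^p]<\infty$ for every real $p$. Thus
$\psi_M=\lim_N\psi_{M_N}$ is nondecreasing.
\end{proof}

\begin{remark}
The remaining assertions of \cite[Theorems 1.6 and 1.7]{LX} follow at once. Let
$X:=\log M$. The two-sided bound on $\E[X]$ is the monotonicity of $\psi_M$ at
$\psi_M(0):=\lim_{p\to0}\psi_M(p)=-\E[X]$. The function $p^{-1}\log\E[e^{pX}]$ is a limit
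of convex functions, so it lies above its tangent $\E[X]+\frac p2\Var X$ at $0$. Thus
$\E[e^{p(X-\E[X])}]\le e^{p^2\Var(X)/2}$ for $p<0$, and Markov's inequality gives
$\Prob(X-\E[X]<-x\sqrt{\Var X})\le e^{-x^2/2}$ for $x>0$.
\end{remark}

\section{Moments of the locally averaged SHF}\label{sec:local}

We first deduce the theorem from Propositions~\ref{prop:upper} and~\ref{prop:lower}, which
are stated and proved in the two subsections below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\notin\{0,1\}$. Let $M:=\sZ_t(\cU_\eps)$. Choose $p_-<\min(p,0)$ and an
integer $h\ge\max(p,2)$. Since $\cU_\eps\le e\,g_{\eps^2/2}$, we have
$M\le e\,\sZ_t(g_{\eps^2/2})$. Hence Propositions~\ref{prop:upper} and~\ref{prop:lower}
give, for small $\eps$,
\[
\psi_M(h)\le\tfrac12\log\log\tfrac1\eps+C,\qquad
\psi_M(p_-)\ge\tfrac12\log\log\tfrac1\eps-C .
\]
By Theorem~\ref{thm:comparison}, both $\psi_M(p)$ and $\psi_M(2)$ lie in
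$[\psi_M(p_-),\psi_M(h)]$. Therefore $\E[M^2]\asymp\log\frac1\eps$, and the exponent in
\[
\frac{\E[M^p]}{(\E[M^2])^{p(p-1)/2}}=\exp\Big(p(p-1)\big(\psi_M(p)-\psi_M(2)\big)\Big)
\]
is bounded. By monotonicity of $\psi_M$, this exponent is either zero or has the sign of
$p(p-1)(p-2)$. This gives $C_L=1$ and $C_U=1$ in the stated ranges.
\end{proof}

\subsection{Upper bound for the integer moments}

Fix an integer $h\ge2$ and set
\[
H:=\binom h2,\qquad q:=H-1,\qquad \lambda:=e^{\vartheta+8+2\pi q},\qquad
\ell(a):=1+\log_+\frac1{\lambda a}.
\]

\begin{proposition}\label{prop:upper}
For all $r,t>0$,
\[
\E[\sZ_t(g_r)^h]\le e^{(H+1)\lambda t}\Big(\frac{\ell(r)}{\ell(r+t)}\Big)^{H}.
\]
\end{proposition}

We need two lemmas, whose proofs come after that of the proposition. The first is
essentially \cite[Lemma 3.2]{LZ}, and the second is a variant of an estimate in
\cite[Section 3]{LX}. The use of the multiplier $e^{-\lambda v}$ also comes from \cite{LZ}.

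\begin{lemma}\label{lem:diagram}
Let $\mathcal D_m:=\{u,v\in(0,\infty)^m:\ u_1>r,\ \sum_k(u_k+v_k)<r+t\}$. Then
\[
\E[\sZ_t(g_r)^h]\le1+\sum_{m\ge1}Hq^{m-1}\int_{\mathcal D_m}\frac{G(v_m)}{u_1}
\prod_{k=1}^{m-1}\frac{G(v_k)}{u_{k+1}+\frac12(u_k+v_k)}\,\dd u\,\dd v .
\]
For $h=2$ only the term $m=1$ is present, and equality holds.
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $\ell_0:=\ell+2\pi q$. For all $a>0$,
\[
\bar G(a):=\int_0^ae^{-\lambda v}G(v)\,\dd v\le\frac1{\ell_0(a)},\qquad
K(a):=\int_0^\infty\frac{e^{-\lambda v}G(v)}{a+v/2}\,\dd v\le\frac1{a\,\ell_0(a)}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $T:=r+t$. On $\mathcal D_m$ all variables are less than $T$, and
$1\le e^{\lambda t}\prod_ke^{-\lambda v_k}$. Insert this factor in
Lemma~\ref{lem:diagram}. Integrating $v_m$ over $(0,T)$ and the other $v_k$ over
$(0,\infty)$, we get
\begin{equation}\label{eq:chain}
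\E[\sZ_t(g_r)^h]\le1+e^{\lambda t}H\int_r^T\bar G(T)\,S(x)\,\frac{\dd x}x,
\end{equation}
where
\[
S(x_0):=1+\sum_{n\ge1}\int_{(0,T)^n}\prod_{k=1}^nqK\big(x_k+\tfrac12x_{k-1}\big)
\,\dd x_1\cdots\dd x_n .
\]
Call $x_k$ a \emph{record} if it exceeds all earlier entries; in particular $x_0$ is a
record. Every sequence splits uniquely into strings, each consisting of a record $a$
followed by a \emph{run} of $j\ge0$ entries in $(0,a]$.

\smallskip
\textbf{Step 1: Summing over a run.}
The functions $K$ and $\ell_0$ are nonincreasing. For $x,y\le a$, Lemma~\ref{lem:kernel}
therefore gives $K(y+\frac x2)\le K(\frac{x+y}2)\le\frac2{(x+y)\ell_0(a)}$. Hence
\[
\int_0^aqK\big(y+\tfrac x2\big)\frac{\dd y}{\sqrt y}
\le\frac{2q}{\ell_0(a)}\int_0^\infty\frac{\dd y}{(x+y)\sqrt y}
=\frac{2\pi q}{\ell_0(a)}\,\frac1{\sqrt x},\qquad 0<x\le a .
\]
(This is Schur's classical test for Hilbert's inequality.) Consider a run $y_1,\dots,y_j$
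that follows the record $y_0=a$. Multiply its weight
$\prod_{i=1}^jqK(y_i+\frac12y_{i-1})$ by $\sqrt{a/y_j}\ge1$, and integrate
$y_j,\dots,y_1$ in turn. The result is at most $(2\pi q/\ell_0(a))^j$. So the total weight
of all runs that follow $a$ is at most
\begin{equation}\label{eq:run}
\sum_{j\ge0}\Big(\frac{2\pi q}{\ell_0(a)}\Big)^j=\frac{\ell_0(a)}{\ell(a)} .
\end{equation}

\smallskip
\textbf{Step 2: Summing over the records.}
At each record $x_k=a$ with $k\ge1$, use
$qK(a+\frac12x_{k-1})\le qK(a)\le q/(a\ell_0(a))$. This bound does not involve $x_{k-1}$,
so the runs can now be summed separately. By \eqref{eq:run}, such a record and its run
together contribute at most $q/(a\ell(a))$. Therefore
\[
S(x)\le\frac{\ell_0(x)}{\ell(x)}\sum_{n\ge0}\ \int_{x<a_1<\dots<a_n<T}\
\prod_{i=1}^n\frac{q\,\dd a_i}{a_i\ell(a_i)}
=\frac{\ell_0(x)}{\ell(x)}\,e^{qI(x)},\qquad
I(x):=\int_x^T\frac{\dd a}{a\ell(a)} .
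\]
Since $-(\log\ell_0)'(a)\le1/(a\ell(a))$, we have
$\bar G(T)\ell_0(x)\le\ell_0(x)/\ell_0(T)\le e^{I(x)}$. So the integrand in
\eqref{eq:chain} is at most $e^{HI(x)}/(x\ell(x))=-I'(x)e^{HI(x)}$, and
\[
\E[\sZ_t(g_r)^h]\le1+e^{\lambda t}\big(e^{HI(r)}-1\big)\le e^{\lambda t+HI(r)} .
\]
Finally, $1/(a\ell(a))$ equals $-(\log\ell)'(a)$ for $a<1/\lambda$, and is at most
$\lambda$ for $a\ge1/\lambda$. Thus $I(r)\le\log(\ell(r)/\ell(T))+\lambda t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diagram}]
Take $f=g_r$ in (F4), integrate out $y_0$, and rename $r+u_1$ as $u_1$. The time domain
becomes $\mathcal D_m$, and \eqref{eq:rho} now starts from $y_0=0$.

Start $h$ particles at the origin and give them independent centred Gaussian increments
over successive intervals of lengths $u_1,v_1,\dots,u_m,v_m$. The increments are those of
$h$ independent planar Brownian motions, with one exception: on the interval of length
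$v_k$, the two particles of $\alpha_k$ share a single increment, of variance $v_k/2$ per
coordinate. Let $D_k\in\R^2$ be the difference between the two particles of $\alpha_k$ at
the end of the interval of length $u_k$. The change of variables
$(x^i,x^j)\mapsto(x^i-x^j,x^j)$ has Jacobian one, so \eqref{eq:rho} is the density at zero
of the centred Gaussian vector $(D_1,\dots,D_m)$. That is,
\[
(4\pi)^m\rho_{\vec\alpha}(u,v)=\prod_{k=1}^m\frac2{\sigma_k^2},
\]
where $\sigma_k^2$ is the conditional variance of one coordinate of $D_k$ given
$D_1,\dots,D_{k-1}$.

Clearly $\sigma_1^2=2u_1$. For $1\le k<m$, pick $i\in\alpha_{k+1}\setminus\alpha_k$.
Consider the increments of particle $i$ over the intervals of lengths $u_k$ and $v_k$, and
the increments of both particles of $\alpha_{k+1}$ over the interval of length $u_{k+1}$.
Up to sign, these are summands of $D_{k+1}$. They are independent of the collection formed
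by its other summands and $D_1,\dots,D_k$. Hence $\sigma_{k+1}^2\ge2u_{k+1}+u_k+v_k$. The
lemma follows, since there are $Hq^{m-1}$ admissible sequences of pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $L(a):=\ell_0(a)+6=\log\max(\lambda,1/a)-\vartheta-1$. Then $\bar G(a)\le1/L(a)$. For
$a\le1/\lambda$ this follows from the first identity in \eqref{eq:Gint} and from
\eqref{eq:Gamma}, and for $a>1/\lambda$ from the second identity.

Let $\xi>0$ be a random variable with $\Prob(\xi>x)=(1+x/2)^{-1}$, so that
$aK(a)=\E[\bar G(a\xi)]$. Put $\zeta:=\log_+\xi$. Since $\Prob(\zeta>x)\le2e^{-x}$, we have
$\E[\zeta+\zeta^2]\le6$. Also $L(a)\le L(a\xi)+\zeta\le(1+\zeta)L(a\xi)$, and so
\[
\frac1{L(a\xi)}\le\frac1{L(a)}+\frac{\zeta}{L(a)L(a\xi)}
\le\frac1{L(a)}+\frac{\zeta+\zeta^2}{L(a)^2}.
\]
Taking expectations gives $aK(a)\le L(a)^{-1}+6L(a)^{-2}\le(L(a)-6)^{-1}$.
\end{proof}

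\subsection{Lower bound for the negative moments}

\begin{proposition}\label{prop:lower}
Let $p<0$ and $t>0$. There is $c=c(\vartheta,t,p)>0$ such that, for all small $r$,
\[
\E[\sZ_t(g_r)^p]\ge c\,\Big(\log\frac1r\Big)^{p(p-1)/2}.
\]
\end{proposition}

For a large \emph{real} number $k$, set
\[
R_k:=e^{-k^2},\qquad \eta_k:=k^{-2},\qquad
a_k:=\eta_k^2R_k-R_{k+1},\qquad b_k:=a_k+(1-\eta_k)R_k .
\]
We take $k$ so large that $2R_{k+1}<\eta_k^2R_k$ and $\eta_k<1$. Then $0<a_k<b_k<R_k$. The
interval $[0,a_k]$ is the block and $[a_k,b_k]$ is the gap. Define the mass of the block
and a weighted version of it by
\[
A_k:=\sZ_{0,a_k}(g_{R_{k+1}},\one),\qquad
W_k:=\sZ_{0,a_k}(g_{R_{k+1}},w_k),\qquad
w_k(y):=\frac{e^{|y|^2/(2\eta_kR_k)}}{1-\eta_k}.
\]
Since $w_k\ge1$ and $R_{k+1}+a_k=\eta_k^2R_k$, (F1) gives $\E[A_k]=1$ and
\begin{equation}\label{eq:WA}
\E|W_k-A_k|=\int g_{\eta_k^2R_k}(y)\,w_k(y)\,\dd y-1=(1-\eta_k)^{-2}-1=O(k^{-2}).
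\end{equation}
Finally, let $\mu(k,t):=\E[\sZ_t(g_{R_k})^p]$. By Jensen's inequality,
$\mu(k,t)\in[1,\infty]$.

\begin{lemma}\label{lem:gap}
If $t>b_k$, then $\mu(k+1,t)\ge\E[W_k^p]\,\mu(k,t-b_k)$.
\end{lemma}

\begin{lemma}\label{lem:block}
There is $C=C(\vartheta,p)$ such that, for all large $k$,
\[
\log\E[W_k^p]\ge\frac{p(p-1)}k-\frac C{k^{3/2}} .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $k_0$ so large that both lemmas hold for $k\ge k_0$ and $\sum_{j\ge0}R_{k_0+j}<t$.
Write $r=R_x$, where $x=\sqrt{\log(1/r)}\ge k_0+1$, and let $n:=\lfloor x-k_0\rfloor$. Apply
Lemma~\ref{lem:gap} successively with $k=x-1,\dots,x-n$. This is allowed because the total
time used, $\sum_{j=1}^nb_{x-j}$, is less than $t$. The remaining factor $\mu$ is at least
one, so Lemma~\ref{lem:block} gives
\[
\log\mu(x,t)\ge\sum_{j=1}^n\Big(\frac{p(p-1)}{x-j}-\frac C{(x-j)^{3/2}}\Big)
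\ge p(p-1)\log\frac x{k_0+1}-C .
\]
Since $x^2=\log(1/r)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The inequality $|z|^2\le|z-y|^2/(1-\eta_k)+|y|^2/\eta_k$ says that
\[
g_{b_k-a_k}(z-y)=g_{(1-\eta_k)R_k}(z-y)\le w_k(y)\,g_{R_k}(z),\qquad y,z\in\R^2 .
\]
Substituting this in (F2), we obtain
\[
\E\big[\sZ_t(g_{R_{k+1}})\,\big|\,\sZ_{0,a_k},\sZ_{b_k,t}\big]
\le W_k\cdot\sZ_{b_k,t}(g_{R_k},\one).
\]
As $x\mapsto x^p$ is convex and decreasing, the conditional Jensen inequality yields
\[
\mu(k+1,t)\ge\E\big[W_k^p\,\sZ_{b_k,t}(g_{R_k},\one)^p\big].
\]
By (F1), the right side equals $\E[W_k^p]\,\mu(k,t-b_k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Write $r:=R_{k+1}$ and $T:=r+a_k=k^{-4}e^{-k^2}$, and put
$\kappa:=\log(2/T)-\vartheta=k^2+O(\log k)$. In the case $h=2$ of
Lemma~\ref{lem:diagram}, keep only $r<u_1<T/2$ and $v_1<T/2$. By \eqref{eq:Gint} and
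\eqref{eq:Gamma},
\begin{equation}\label{eq:var}
\Var A_k\ge\log\frac T{2r}\int_0^1e^{-\kappa s}\,\dd s
=\big(2k+O(\log k)\big)\frac{1-e^{-\kappa}}\kappa\ge\frac2k-\frac C{k^{3/2}} .
\end{equation}
Next use Proposition~\ref{prop:upper} with $h=3$. Here $\ell(r)=(k+1)^2+O(1)$,
$\ell(T)\ge k^2-C$ and $a_k\le e^{-k^2}$, so $\E[A_k^3]\le1+6/k+Ck^{-2}$. Combined with
\eqref{eq:var}, this gives
\begin{equation}\label{eq:third}
\E[(A_k-1)^3]=\E[A_k^3]-1-3\Var A_k\le Ck^{-3/2}.
\end{equation}

Let $Q(x):=\sum_{j=0}^3\binom pj(x-1)^j$. The fourth derivative of $x^p$ is positive, so
$Q(x)\le x^p$ for all $x\ge0$. Since $\binom p3<0$, the number $Q^*:=\sup_{x\ge0}Q(x)\ge1$
is finite. The function $\varphi(x):=\min(x^p,Q^*)$ is then Lipschitz on $[0,\infty)$ and
satisfies $Q(x)\le\varphi(x)\le x^p$. By \eqref{eq:WA},
\[
\E[W_k^p]\ge\E[\varphi(W_k)]\ge\E[\varphi(A_k)]-Ck^{-2}\ge\E[Q(A_k)]-Ck^{-2}.
\]
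As $\binom p2>0>\binom p3$, the bounds \eqref{eq:var} and \eqref{eq:third} give
\[
\E[Q(A_k)]=1+\binom p2\Var A_k+\binom p3\E[(A_k-1)^3]
\ge1+\frac{p(p-1)}k-\frac C{k^{3/2}} .
\]
Taking logarithms, with $\log(1+y)\ge y-y^2$ for $y\ge0$, completes the proof.
\end{proof}

\end{document}
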